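# Irreducible chronological products of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brouder showed that the connected chronological product of quantum field theory is a coregular action obtained from the chronological product by Hopf algebraic operations. He asked for a similar treatment of $n$-particle irreducible functions. We give one at every order $r$. A single recursion, built from the chronological product and a truncation in the number of fields, defines a coregular action $T_r$. We prove that $T_r$ is exactly the sum of the Feynman diagrams that remain connected whenever at most $r$ lines are cut. The case $r=0$ is the linked-cluster theorem. The chronological product factors through $T_r$ in the renormalization group, and $T_r$ has a noncommutative analogue. Applied to symmetric functions, the recursion yields the generating functions of $k$-edge-connected graphs, labelled or unlabelled, for every $k$. To our knowledge, these were previously known only for $k\le 3$.

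## 1 Introduction

In his Hopf algebraic account of quantum field theory (QFT), Brouder [1] obtained the connected chronological product $T_c$ as a convolution logarithm of the chronological product $T$. He proved that $T_c$ is a coregular action, and he described its renormalization through a group of linear maps on a symmetric algebra. He left open the corresponding construction for one-particle and $n$-particle irreducible functions.

The one-particle case is now well understood [2, 3, 4, 5, 6]. In particular, Brennecke and Dütsch [3] wrote $T$ as a tree product of proper vertices. Higher orders are usually approached through Legendre transforms, whose diagrams are classical up to order four [7, 8]. Beyond that order, subdiagrams overlap in a more complicated way, and Carrington and Guo [9] found that the fifth Legendre transform is not five-particle irreducible.

The closest work at arbitrary order is older. Vasil'ev, Kazanskii and Pis'mak [10] derived equations for all Legendre transforms, and Pis'mak [11] studied their diagrams with a modified notion of reducibility. Cooper, Feldman and Rosen [12] studied irreducibility in a prescribed channel. We know [10, 11] only from their abstracts, and we claim no priority for the scalar case of proposition 3.6, where our construction meets that literature.

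The first aim of this paper is to extend Brouder's result from connectedness to every order of irreducibility. The answer is short. Add to the Lagrangian the unique counterterm of degree at most $r$ in the fields that reduces the normal-ordered S-matrix to $1$ up to degree $r$. Then the constant part of this counterterm is minus the sum of the $r$-particle irreducible vacuum diagrams. We prove this at the operator level, for any bialgebra with a graded Laplace pairing as in section 2.1. The propagator need not be invertible, and different lines may count with different weights in a cut.

The second aim is to apply this generality to graph enumeration. The count of $k$-edge-connected graphs is classical for $k=1$ [13]. The case $k=2$ was treated by Hanlon and Robinson [14] and the case $k=3$ by Pootheri [15]. Legendre transforms were also used to count labelled 3-connected graphs [16]. We know of no solution for any $k\ge4$. We give one for all $k$, for simple graphs and multigraphs, labelled or unlabelled.

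Overlaps cause no difficulty because we never decompose a diagram along all its small cuts. We use only the *minimal* sets of vertices with at most $r$ outgoing lines, and these sets are pairwise disjoint. Both ingredients of this argument have precedents. The disjointness is a standard uncrossing argument of graph connectivity [17], and inclusion-exclusion over extremal pieces is the method by which Robinson counted digraphs [18].

## 2 Chronological products and Feynman diagrams

This section recalls the constructions of [1] in a graded form and proves two lemmas on the values of diagrams.

### 2.1 The bialgebra $H$

Let $H=\bigoplus_{m\ge0}H_m$ be a graded, commutative and cocommutative bialgebra over $\mathbb C$. We denote its iterated product by $\mu$, its counit by $\varepsilon$ and its coproduct by $\Delta a=\sum a_{(1)}\otimes a_{(2)}$. The counit vanishes in positive degree.

We fix a symmetric Laplace pairing, that is, a symmetric bilinear form such that
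$$(1|a)=\varepsilon(a),\qquad (ab|c)=\sum(a|c_{(1)})(b|c_{(2)}).$$
We assume that it is graded: $(H_m|H_n)=0$ for $m\ne n$, and $(a|b)=\varepsilon(a)\varepsilon(b)$ on $H_0$. The twisted product
$$a\circ b=\sum(a_{(1)}|b_{(1)})\,a_{(2)}b_{(2)}$$
is associative and commutative, its unit is $1$, and $\varepsilon(a\circ b)=(a|b)$ [1, section 2].

**Example 2.1.** The scalar field algebra $\mathcal S(\mathcal C)$ of [1] is the polynomial algebra on the symbols $\varphi^n(x)$, with
$$\Delta\varphi^n(x)=\sum_j\binom nj\varphi^j(x)\otimes\varphi^{n-j}(x),\qquad(\varphi^m(x)|\varphi^n(y))=\delta_{mn}\,n!\,g(x,y)^n.$$
Here $g$ is a symmetric regularized propagator. Our assumptions hold if $\varphi^n(x)$ is given degree $n$.

### 2.2 Relation with Feynman diagrams

Let $(\,|\,)_m$ be the component of the pairing on $H_m\otimes H_m$. For $i<j$, let $L_{ij}^m$ act on the factors $i$ and $j$ of $H^{\otimes n}$ by
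$$a\otimes b\mapsto\sum(a_{(1)}|b_{(1)})_m\;a_{(2)}\otimes b_{(2)},$$
and put $L_{ij}=L_{ji}=\sum_mL^m_{ij}$. The operator $L_{ij}^m$ lowers the degree of both factors by $m$, and $L_{ij}^0$ is the identity.

Each $L^m_{ij}$ has the form $x\mapsto\sum\ell(x_{(1)})x_{(2)}$ for a linear form $\ell$ on the coalgebra $H^{\otimes n}$. Composing such operators amounts to convolving the forms. Thus they commute, by cocommutativity.

A *diagram* on $V=\{1,\dots,n\}$ is a symmetric matrix $M=(m_{ij})$ of nonnegative integers with zero diagonal. The entry $m_{ij}$ is the number of lines between $i$ and $j$. The value of $M$ is
$$U(M)=U(M;a_1,\dots,a_n)=\mu\Big(\prod_{i<j}L_{ij}^{m_{ij}}\,(a_1\otimes\dots\otimes a_n)\Big).$$
For the scalar field, this is the usual term of Wick's expansion.

Suppose that $a_i$ is homogeneous of degree $d_i$, called the valence of $i$. Then $U(M)=0$ unless the numbers of external legs $e_i=d_i-\sum_jm_{ij}$ are all nonnegative, and we restrict our sums to such $M$. For nonempty $B\subset V$, let $M_B$ be the restriction of $M$ to $B$. Its value on $(a_i)_{i\in B}$ is homogeneous of degree
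$$d(B)=\sum_{i\in B}d_i-\sum_{i,j\in B}m_{ij}=\sum_{i\in B}e_i+\sum_{i\in B,\,j\notin B}m_{ij}.\tag{2.1}$$
Note that $d(B)$ depends only on $M_B$ and on the valences in $B$.

For a partition $P$ of $V$, the quotient $M/P$ has the blocks of $P$ as vertices and keeps all the lines between distinct blocks.

**Lemma 2.2.** *Let $P=\{B_1,\dots,B_k\}$ be a partition of $V$, let $M_\alpha$ be a diagram on $B_\alpha$, and put $b_\alpha=U(M_\alpha)$. For any diagram $N$ on $k$ vertices,*
$$U(N;b_1,\dots,b_k)=\sum_{M/P=N}U(M),\qquad b_1\circ\dots\circ b_k=\sum_MU(M),$$
*where both sums are restricted to the $M$ such that $M_{B_\alpha}=M_\alpha$ for all $\alpha$.*

*Proof.* The Laplace identity and the multiplicativity of $\Delta$ give
$$L_{12}(\mu\otimes\mathrm{Id})=(\mu\otimes\mathrm{Id})L_{13}L_{23},$$
and similarly for a product in the second factor. Let $\mu_P:H^{\otimes n}\to H^{\otimes k}$ multiply the factors within each block. By iteration,
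$$L_{\alpha\beta}\,\mu_P=\mu_P\prod_{i\in B_\alpha,\,j\in B_\beta}L_{ij}.\tag{2.2}$$
Comparing degrees, we see that $L^m_{\alpha\beta}$ corresponds to the terms $\prod L_{ij}^{m_{ij}}$ with $\sum m_{ij}=m$. This proves the first formula.

Since $a\circ b=\mu L_{12}(a\otimes b)$, equation (2.2) for two blocks gives recursively
$$b_1\circ\dots\circ b_k=\mu\prod_{\alpha<\beta}L_{\alpha\beta}\,(b_1\otimes\dots\otimes b_k).$$
The second formula is therefore the sum of the first over $N$. ∎

**Lemma 2.3.** *For any diagram $M$,*
$$U(M;a_1,\dots,a_n)=\sum\varepsilon\big(U(M;a_{1(1)},\dots,a_{n(1)})\big)\,a_{1(2)}\cdots a_{n(2)}.$$

*Proof.* The operator $\prod L_{ij}^{m_{ij}}$ has the form $x\mapsto\sum\ell(x_{(1)})x_{(2)}$. Applying the counit shows that $\ell=\varepsilon U(M;\cdot)$. Applying $\mu$ gives the lemma. ∎

### 2.3 The renormalization group

Let $\mathcal S(H)$ be the symmetric algebra over the vector space $H$. We denote its product by $\vee$ and extend $\Delta$ to it multiplicatively. The span of the elements $u=a_1\vee\dots\vee a_n$ with $n\ge1$ is $\mathcal S(H)^+$, and we write $u_B=\bigvee_{i\in B}a_i$.

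The product of two linear maps from $\mathcal S(H)^+$ to $H$ is
$$(\Lambda'\bullet\Lambda)(u)=\Lambda'\big(e^{*\Lambda}(u)\big)=\sum_P\Lambda'\Big(\bigvee_{B\in P}\Lambda(u_B)\Big),$$
where $P$ runs over the partitions of $V$. The convolution exponential $e^{*\Lambda}$ refers to the second coproduct of $\mathcal S(H)$, for which the elements of $H$ are primitive.

We use the following facts from [1, section 4.2]. The product $\bullet$ is associative. Its unit is the map $\iota$ that is the identity on $H$ and vanishes for $n\ge2$. The maps that restrict to the identity on $H$ form a group $\mathcal G$.

The ordinary product $\mu(u)=a_1\cdots a_n$ and the chronological product $T(u)=a_1\circ\dots\circ a_n$ belong to $\mathcal G$. By lemma 2.2, $T(u)=\sum_MU(M)$. The connected chronological product is determined by $T=\mu\bullet T_c$. A *coregular action* is a map $u\mapsto\sum t(u_{(1)})\mu(u_{(2)})$, where $t$ is a linear form. The maps of [1] are recovered from example 2.1 by taking all $a_i$ in $\mathcal C$.

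## 3 Irreducible chronological products

Fix an integer $r\ge0$. A diagram is *$r$-particle irreducible* ($r$PI) if every partition of its vertices into two nonempty parts is crossed by more than $r$ lines. In the language of graph theory, it is $(r+1)$-edge-connected. External legs play no role in this definition, and a single vertex is $r$PI. We now define a map without reference to diagrams and show that it selects the $r$PI ones.

### 3.1 The recursion

Let $\pi_r$ be the projection of $H$ onto $H_{\le r}=H_0\oplus\dots\oplus H_r$.

**Lemma 3.1.** *There is a unique linear map $J_r:\mathcal S(H)^+\to H_{\le r}$ such that $\Lambda_r=\iota+J_r$ satisfies*
$$\pi_r\,(T\bullet\Lambda_r)=0.\tag{3.1}$$

*Proof.* We isolate the partition with one block. Equation (3.1) becomes $J_r(a)=-\pi_ra$ for $a\in H$ and, for $n\ge2$,
$$J_r(u)=-\pi_r\sum_{k\ge2}\ \sum_{P=\{B_1,\dots,B_k\}}\Lambda_r(u_{B_1})\circ\dots\circ\Lambda_r(u_{B_k}).\tag{3.2}$$
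The right hand side is multilinear and symmetric in the $a_i$, and it involves $J_r$ only on fewer than $n$ factors. ∎

Equation (3.2) has the form of Bogoliubov's recursion for counterterms, with $\pi_r$ as the subtraction operator. The subtraction is also applied to single vertices and to disconnected terms.

**Definition 3.2.** The *irreducible chronological product of order $r$* is the coregular action
$$T_r(u)=\sum t_r(u_{(1)})\,\mu(u_{(2)}),\qquad t_r(u)=-\varepsilon\big(J_r(u)\big).$$

For a Lagrangian $a\in H$, put $J=\sum_{n\ge1}\lambda^nJ_r(a^{\vee n})/n!$. By the exponential formula, (3.1) gives
$$\pi_r\exp_\circ(\lambda a+J)=1.\tag{3.3}$$
This equation determines $J\in\lambda H_{\le r}[[\lambda]]$ order by order, and $t_r(e^{\lambda a}-1)=-\varepsilon(J)$, where $e^{\lambda a}$ is calculated in $\mathcal S(H)$.

### 3.2 The leaves of a diagram

Consider a diagram with given valences. A nonempty set $B\subset V$ is *small* if $d(B)\le r$. A *leaf* is a small set that contains no other small set. The set $V$ itself may be a leaf.

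**Lemma 3.3.** *Distinct leaves are disjoint.*

*Proof.* Suppose that two distinct leaves $A$ and $B$ meet. Neither contains the other. Hence $A\setminus B$ and $B\setminus A$ are nonempty proper subsets of leaves, and they are not small. Counting each line and each external leg in (2.1), we find
$$d(A)+d(B)-d(A\setminus B)-d(B\setminus A)=2\sum_{i\in A\cap B}\Big(e_i+\sum_{j\notin A\cup B}m_{ij}\Big)\ge0.$$
But the left hand side is at most $2r-2(r+1)<0$. ∎

### 3.3 The linked-cluster theorem of order $r$

We can now prove the main result.

**Proposition 3.4.** *Let $r\ge0$ and $u=a_1\vee\dots\vee a_n$, with all $a_i$ homogeneous. Then*
$$J_r(u)=-\sum_{M:\ V\text{ is a leaf}}U(M),\tag{3.4}$$
$$(T\bullet\Lambda_r)(u)=\sum_{M\text{ without small set}}U(M),\tag{3.5}$$
$$T_r(u)=\sum_{M\ r\mathrm{PI}}U(M).\tag{3.6}$$

*Proof.* For fixed valences, the right hand side of (3.4) is multilinear in the $a_i$. It is also invariant under relabelling, and it lies in $H_{\le r}$. Thus it defines a linear map $\tilde J:\mathcal S(H)^+\to H_{\le r}$. Put $\tilde\Lambda=\iota+\tilde J$ and
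$$\omega_M(B)=\mathbf 1(|B|=1)-\mathbf 1(B\text{ is a leaf of }M).\tag{3.7}$$
By (2.1), $\omega_M(B)$ depends on $M$ only through $M_B$, and
$$\tilde\Lambda(u_B)=\sum_{M_B}\omega_M(B)\,U(M_B).$$
Lemma 2.2 then gives
$$(T\bullet\tilde\Lambda)(u)=\sum_MU(M)\sum_P\prod_{B\in P}\omega_M(B).$$

We expand each factor with (3.7). A nonzero term is specified by the family $F$ of blocks for which the second summand is chosen, since all the other blocks must be singletons. The family $F$ consists of pairwise disjoint leaves, and the term is $(-1)^{|F|}$. By lemma 3.3, *every* set of leaves occurs, exactly once. Therefore
$$\sum_P\prod_{B\in P}\omega_M(B)=\sum_{F\subset\{\text{leaves of }M\}}(-1)^{|F|}.\tag{3.8}$$
This is $1$ if $M$ has no leaf, that is, no small set, and it is $0$ otherwise.

A diagram without small set has $d(V)>r$, so that $\pi_rU(M)=0$. Hence $\tilde\Lambda$ satisfies (3.1), and $\tilde J=J_r$ by lemma 3.1. This proves (3.4) and (3.5).

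Finally, $\varepsilon(U(M))=0$ unless all $e_i$ vanish. In that case $d(V)=0$, and $d(B)$ is the number of lines between $B$ and its complement. Thus $V$ is a leaf if and only if $M$ is $r$PI, and
$$t_r(u)=\sum_{M\ r\mathrm{PI}}\varepsilon\big(U(M;a_1,\dots,a_n)\big).$$
The condition on $M$ no longer involves the valences, so this identity holds for arbitrary $a_i$ by multilinearity. Lemma 2.3 turns it into (3.6). ∎

**Example 3.5.** Take $r=2$ and $a_i=\varphi^3(x_i)$ for $i=1,\dots,4$. Then $\Lambda_2(a_i)=a_i$ and
$$c_{ij}:=\Lambda_2(a_i\vee a_j)=-18\,g(x_i,x_j)^2\varphi(x_i)\varphi(x_j)-6\,g(x_i,x_j)^3\varphi^0(x_i)\varphi^0(x_j).$$
Blocks with three elements do not contribute to $t_2(u)$, because $(H_{\le2}|a_l)=0$. Hence
$$t_2(u)=\varepsilon(a_1\circ a_2\circ a_3\circ a_4)+\sum_{6\text{ terms}}\varepsilon(c_{ij}\circ a_k\circ a_l)+\sum_{3\text{ terms}}\varepsilon(c_{ij}\circ c_{kl}).$$
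The first term contains ten diagrams. Nine of them have multiple lines and receive the total coefficient $1-2+1=0$. The tetrahedron remains, and $t_2(u)=6^4\prod_{i<j}g(x_i,x_j)$.

### 3.4 Relation with Legendre transforms

**Proposition 3.6.** *The sum $t_r(e^{\lambda a}-1)$ of the $r$PI vacuum diagrams is a stationary value of*
$$W(K)=\log\varepsilon\big(\exp_\circ(\lambda a+K)\big),\qquad K\in\lambda(H_1\oplus\dots\oplus H_r)[[\lambda]].$$

*Proof.* Write the solution of (3.3) as $J=c+K$, where $c$ is its component of degree zero. The twisted product with an element of $H_0$ is the ordinary product, so that $\pi_r\exp_\circ(\lambda a+K)=e^{-c}$. Hence $W(K)=-\varepsilon(c)=t_r(e^{\lambda a}-1)$. The derivative of $e^W$ at $K$ in a direction $b\in H_1\oplus\dots\oplus H_r$ is $(b|\exp_\circ(\lambda a+K))=(b|e^{-c})=0$. ∎

For the scalar field, this is the $r$-th Legendre transform at the point where the first $r$ moments are those of the free field. There is no conflict with [9]. The reducible diagrams found there are made of vertices of valence at most five, and for $r=5$ each such vertex is a leaf.

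### 3.5 A noncommutative analogue

We now allow a nonsymmetric pairing, such as the one given by a Wightman function, and require the Laplace identities in both arguments. The twisted product is still associative. Following [1, section 4.6], we replace $\mathcal S(H)$ by the tensor algebra with its deconcatenation coproduct. The sum defining $\bullet$ then runs over the partitions of $V$ into intervals, taken in their natural order. Lemma 3.1 and definition 3.2 carry over.

**Proposition 3.7.** *In this setting, $T_r(a_1\otimes\dots\otimes a_n)$ is the sum of $U(M)$ over the diagrams in which every nonempty proper interval of $V$ is joined to its complement by more than $r$ lines.*

*Proof.* Lemma 2.2 holds for partitions into intervals, because (2.2) then involves only the $L_{ij}$ with $i<j$. Define a leaf to be a small interval that contains no other small interval. If two intervals meet and neither contains the other, their two differences are intervals. Thus lemma 3.3 remains true, and the proof of proposition 3.4 applies with intervals as blocks. ∎

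For $r=0$, this map differs from the noncommutative $T_c$ of [1], which tests only the initial intervals.

## 4 Green functions and renormalization

We return to a symmetric pairing and rebuild the theory from its irreducible part. Since $T_r(a)=a$ for $a\in H$, the map $T_r$ belongs to $\mathcal G$. We put $T_{-1}=T$ and regard every diagram as $(-1)$PI. For $-1\le q\le r$, define
$$R_{q,r}=T_q\bullet T_r^{-1}\in\mathcal G,\qquad\text{so that}\qquad T_q=R_{q,r}\bullet T_r.\tag{4.1}$$
Call a diagram *$r$-reduced* if none of its restrictions to two or more vertices is $r$PI.

**Proposition 4.1.** *$R_{q,r}(u)$ is the sum of $U(M)$ over the diagrams that are both $q$PI and $r$-reduced.*

*Proof.* Fix $M$, and call a set $B$ irreducible if $M_B$ is $r$PI. A cut crossed by at most $r$ lines cannot split an irreducible set. This has two consequences.

First, two irreducible sets that meet have an irreducible union. The maximal irreducible sets therefore form a partition $P_M$ of $V$, and every partition $P$ into irreducible sets refines $P_M$.

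Second, for such a $P$ and any $q'\le r$, the restriction of $M$ to a union of blocks is $q'$PI if and only if the corresponding restriction of $M/P$ is $q'$PI. With $q'=r$, this shows that $M/P$ is $r$-reduced exactly when $P=P_M$. With $q'=q$, it shows that $M/P_M$ is $q$PI exactly when $M$ is.

Let $R$ be the sum described in the proposition. By (3.6) and lemma 2.2, $(R\bullet T_r)(u)$ is the sum of $U(M)$ over the pairs $(M,P)$ such that the blocks of $P$ are irreducible and $M/P$ is $q$PI and $r$-reduced. Each $q$PI diagram occurs once and no other diagram occurs. Hence $R\bullet T_r=T_q$. ∎

A $0$-reduced diagram has no line, so that $R_{-1,0}=\mu$ and $T_0=T_c$. The $1$-reduced diagrams are the forests, and $T=R_{-1,1}\bullet T_1$ is the tree expansion of [3]. In general, an $r$-reduced diagram with $n$ vertices has at most $r(n-1)$ lines, whatever its valences. This follows recursively by cutting it along at most $r$ lines.

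Let $\Gamma_r=T_r(e^{\lambda a}-1)$ be the $r$PI interaction. By (4.1) and the exponential formula, the unnormalized Green functions of [1] are, for every $r$,
$$G(x_1,\dots,x_k)=\varepsilon\Big(\varphi(x_1)\circ\dots\circ\varphi(x_k)\circ\big(1+R_{-1,r}(e^{\Gamma_r}-1)\big)\Big).$$
This expresses them through $r$PI functions by Hopf algebraic operations, as asked in [1].

A renormalized chronological product has the form $T'=T\bullet\Lambda$ [1, section 4.1]. Define its irreducible part by $T'=R_{-1,r}\bullet T'_r$. Associativity gives at once
$$T'_r=T_r\bullet\Lambda.$$
Thus the same generalized vertices $\Lambda$ serve at all orders of irreducibility. The case $r=0$ is the connected renormalization formula of [1, section 4.4].

## 5 Enumeration of irreducible diagrams

We now choose $H$ so that every vacuum diagram has value $0$ or $1$. The use of symmetric functions for this purpose goes back to Read [19]. In this section, $k=r+1$ and graphs have no loops. A parameter $\eta$ selects multigraphs ($\eta=0$) or simple graphs ($\eta=1$). The graph with one vertex is counted as $k$-edge-connected.

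### 5.1 A bialgebra of symmetric functions

Let $H$ be the polynomial algebra on primitive generators $p_j$ of degree $j$ and $p'_j$ of degree $2j$, for $j\ge1$. Distinct generators are orthogonal, and
$$(p_j|p_j)=j,\qquad(p'_j|p'_j)=-\eta j.$$
The series
$$h(s)=\sum_{d\ge0}h_ds^d=\exp\sum_{j\ge1}\frac{s^jp_j+s^{2j}p'_j}{j}$$
is group-like, and $h_d\in H_d$. The Laplace identities give $(e^b|e^c)=e^{(b|c)}$ for primitive $b$ and $c$. Hence
$$(h(s_1)|h(s_2))=\kappa(s_1s_2),\qquad\kappa(y)=\sum_m\kappa_my^m=\frac{(1-y^2)^\eta}{1-y}.$$
Thus $\kappa(y)=1/(1-y)$ for multigraphs and $\kappa(y)=1+y$ for simple graphs. The operator $L^m_{ij}$ multiplies $h(s_1)\otimes\dots\otimes h(s_n)$ by $\kappa_m(s_is_j)^m$, so that
$$U(M;h_{d_1},\dots,h_{d_n})=\prod_{i<j}\kappa_{m_{ij}}\prod_ih_{e_i}.\tag{5.1}$$
We fix a set $D$ of allowed valences and put $v=z\sum_{d\in D}h_ds^d$.

### 5.2 Labelled graphs

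**Proposition 5.1.** *The number of $k$-edge-connected graphs on $\{1,\dots,n\}$ with valences $d_1,\dots,d_n$ is $t_r(h_{d_1}\vee\dots\vee h_{d_n})$. If $J\in zH_{\le r}[[s,z]]$ is the unique solution of*
$$\pi_r\exp_\circ(v+J)=1,\tag{5.2}$$
*then the coefficient of $s^{2m}z^n/n!$ in $-\varepsilon(J)$ is the number of labelled $k$-edge-connected graphs with $n$ vertices, $m$ edges and valences in $D$.*

*Proof.* The counit of (5.1) is $1$ if $M$ is a graph of the chosen type with valences $d_i$, and $0$ otherwise. Apply (3.6) and (3.3), extended linearly over power series in $s$. ∎

For unrestricted valences, equation (5.2) takes a more explicit form.

**Proposition 5.2.** *Let $v=zh(s)$, and consider $\Phi=\exp_\circ J$ as a function of the generators. Then (5.2) reads*
$$\pi_r\sum_{n\ge0}\frac{z^n}{n!}\,\kappa(s^2)^{\binom n2}\,h(s)^n\,\Phi\big(p_j+ns^j,\ p'_j-\eta ns^{2j}\big)=1.\tag{5.3}$$
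*This is a system of $\dim H_{\le r}$ equations for as many power series. For fixed $k$, it gives the number of labelled $k$-edge-connected graphs with $n$ vertices and $m$ edges in a number of arithmetic operations polynomial in $n+m$.*

*Proof.* We have $\exp_\circ(v+J)=\exp_\circ(v)\circ\Phi$. Since $h(s)$ is group-like, its $n$-th twisted power is $\kappa(s^2)^{\binom n2}h(s)^n$. The form $(h(s)^n|\cdot)$ is the character of $H$ that sends $p_j$ to $ns^j$ and $p'_j$ to $-\eta ns^{2j}$. Thus $h(s)^n\circ\Phi$ is $h(s)^n$ times the translate of $\Phi$ by these values. This proves (5.3).

For the last statement, we calculate modulo $z^{n+1}$ and $s^{2m+1}$, and we replace the powers of $h(s)$ by their images under $\pi_r$. Only generators of degree at most $r$ then occur, and there are at most $3r/2$ of them. The twisted powers of $J$ have degree at most $rn$. Hence all polynomials involved have polynomially many terms.

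Translations and products of such polynomials take polynomially many operations. So do twisted products, which are sums of polynomially many products of partial derivatives. Starting from $J=0$, each evaluation of the left hand side of (5.3) determines one more order of $J$ in $z$, so $n$ evaluations suffice. ∎

For $k=4$, there are nine unknown series. They are the coefficients in $J$ of $1$, $p_1$, $p_1^2$, $p_2$, $p_1'$, $p_1^3$, $p_1p_2$, $p_1p_1'$ and $p_3$.

**Example 5.3.** Take $k=2$, $\eta=1$ and $y=s^2$. With $J=c+bp_1$, we have $\Phi=\exp(c+bp_1+b^2/2)$. Put $w=ze^{sb}$, and let $C(w)=\log\sum_n(1+y)^{\binom n2}w^n/n!$ be the series of connected graphs. The system (5.3) is
$$c+\tfrac12b^2+C(w)=0,\qquad b+swC'(w)=0.$$
We recover the classical relation between connected and bridgeless graphs:
$$-c=C(w)+\tfrac y2\big(wC'(w)\big)^2,\qquad z=w\,e^{ywC'(w)}.$$
The expansion $-c=z+y^3z^3/3!+O(z^4)$ starts with the single vertex and the triangle.

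### 5.3 Unlabelled graphs: preparation

To count isomorphism classes, we must count diagrams together with an automorphism. Let $\psi^l$ be the algebra morphism given by $p_j\mapsto p_{lj}$, $p'_j\mapsto p'_{lj}$, $s\mapsto s^l$ and $z\mapsto z^l$. With $\partial_j=\partial/\partial p_j$ and $\partial'_j=\partial/\partial p'_j$, put
$$\Theta_l=\frac{l-1}2\sum_{j\ge1}j\big(\partial_j^2-\eta(\partial'_j)^2\big)+\mathbf 1(l\text{ even})\sum_{j\text{ odd}}\big(\partial_j-\eta\,\partial'_j\big).$$
This operator lowers the degree, so $e^{\Theta_l}$ is well defined. For $X\in zH[[s,z]]$, we set
$$\Psi^l(X)=\psi^l\big(e^{\Theta_l}X\big),\qquad\operatorname{Exp}_\circ X=\exp_\circ\sum_{l\ge1}\frac{\Psi^l(X)}l.$$
Similar operators appear in the work of Getzler and Kapranov [20]. We prove the properties we need directly.

From now on, a diagram $\gamma$ consists of a matrix $M$ and valences $d_i\in D$, with all $e_i\ge0$, and with all $m_{ij}\le1$ if $\eta=1$. The restriction $\gamma_B$ keeps the valences. If $\gamma$ is invariant under a permutation $\sigma$ of $V$, we define
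$$U(\gamma,\sigma)=z^{|V|}s^{\sum_id_i}\prod_{c}\psi^{|c|}(h_{e_c}).$$
Here $c$ runs over the cycles of $\sigma$, and $e_c$ is the common value of $e_i$ on $c$. This element is homogeneous of degree $d(V)$ in $H$.

**Lemma 5.4.** *Let $\sigma$ be a permutation of $V$.*

*(a) Suppose that $V$ is the disjoint union of $\sigma$-stable sets $O_\alpha$, carrying invariant diagrams $\gamma_\alpha$. The sum of $U(\gamma,\sigma)$ over the invariant $\gamma$ with these restrictions is the twisted product of the $U(\gamma_\alpha,\sigma|_{O_\alpha})$.*

*(b) Suppose that $V$ is the disjoint union of the blocks $B,\sigma B,\dots,\sigma^{l-1}B$, with $\sigma^lB=B$. Let $\beta$ be a diagram on $B$ that is invariant under $\tau=\sigma^l|_B$. The sum of $U(\gamma,\sigma)$ over the invariant $\gamma$ with $\gamma_B=\beta$ is $\Psi^l\big(U(\beta,\tau)\big)$.*

*Proof.* Introduce one variable for each cycle of $\sigma$, and denote by $s_i$ the variable of the cycle containing $i$. Let $\psi^l(s_i)=s_i^l$. We let the valences vary freely and record them by $\prod_is_i^{d_i}$. Both statements will follow by extracting a coefficient.

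The sum over the invariant choices of external legs is the group-like series
$$g_\sigma=\prod_c\psi^{|c|}\big(h(s_c)\big)=\exp\sum_{\nu\ge1}\frac{q_\nu p_\nu+q'_\nu p'_\nu}{\nu},\qquad q_\nu=\sum_{i:\ \sigma^\nu i=i}s_i^\nu.$$
Here and below, a prime on a scalar series means that every $s_i$ is replaced by $s_i^2$.

Let $E$ be a $\sigma$-stable set of unordered pairs of vertices. In the sum over the invariant choices of lines on $E$, the orbit $o$ of a pair $\{i,i'\}$ contributes the factor $\kappa\big((s_is_{i'})^{|o|}\big)$. Expanding the logarithms, we find that the product of these factors is
$$\exp\sum_{\nu\ge1}\frac{f_\nu-\eta f'_\nu}{\nu},\qquad f_\nu=\sum_{\{i,i'\}\in E\text{ fixed by }\sigma^\nu}(s_is_{i'})^\nu.\tag{5.4}$$

For (a), let $E$ be the set of pairs joining $O_\alpha$ to $O_{\alpha'}$. Such a pair is fixed if and only if both its ends are fixed. Thus $f_\nu$ is the product of the sums $q_\nu$ for the two sets, and (5.4) is the Laplace pairing of their series $g$. The twisted product of group-like elements is their ordinary product times all their mutual pairings. The prescribed lines contribute the same monomial to both sides, and (a) follows.

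For (b), let $E$ be the set of pairs with ends in different blocks, and put
$$Q_j=\sum_{i\in B:\ \tau^ji=i}s_i^{lj}.$$
A pair of $E$ can be fixed by $\sigma^\nu$ in two ways.

- Both ends are fixed. Then $\nu=lj$, and these pairs contribute $\binom l2Q_j^2$ to $f_\nu$.
- The ends are exchanged. Then $l$ divides $2\nu$ but not $\nu$, so $l$ is even and $\nu=lj/2$ with $j$ odd. Every vertex fixed by $\sigma^{lj}$ lies in exactly one such pair, and these pairs contribute $lQ_j/2$ to $f_\nu$.

Therefore
$$\sum_\nu\frac{f_\nu}\nu=\frac{l-1}2\sum_j\frac{Q_j^2}j+\mathbf 1(l\text{ even})\sum_{j\text{ odd}}\frac{Q_j}j,$$
and the same holds with primes.

On the other hand, $g_\tau$ is an eigenvector of $\partial_j$ and $\partial'_j$, and $\psi^l$ maps the eigenvalues to $Q_j/j$ and $Q'_j/j$. The cycles of $\sigma$ correspond to those of $\tau$, with lengths multiplied by $l$, so $\psi^l(g_\tau)=g_\sigma$. Hence $\Psi^l(g_\tau)$ is the product of $g_\sigma$ and (5.4). Finally, $\psi^l$ maps $z^{|B|}$ to $z^{|V|}$, and it maps the monomial of the lines of $\beta$ to that of their $l$ copies. This proves (b). ∎

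**Lemma 5.5.** *Let $\omega$ be a function on isomorphism classes of diagrams, and put*
$$Z=\sum_{n\ge1}\frac1{n!}\sum_{(\gamma,\sigma)}\omega(\gamma)\,U(\gamma,\sigma),$$
*where $\gamma$ is a diagram on $\{1,\dots,n\}$ and $\sigma$ is an automorphism of $\gamma$. Then*
$$\operatorname{Exp}_\circ Z=1+\sum_{n\ge1}\frac1{n!}\sum_{(\gamma,\sigma)}U(\gamma,\sigma)\sum_P\prod_B\omega(\gamma_B),$$
*where $P$ runs over the $\sigma$-invariant partitions and $B$ over one block from each orbit of $\sigma$ on $P$.*

*Proof.* Consider first the terms in which $P$ is a single orbit of $l$ blocks of size $b$. There are $(lb)!/b!$ ways to choose ordered blocks $B_1,\dots,B_l$ and bijections $B_1\to B_2\to\dots\to B_l$. A pair $(\beta,\tau)$ on $B_1$ then determines $\sigma$ and the diagrams inside all the blocks. Each configuration is obtained $l$ times, once for each choice of $B_1$. By lemma 5.4(b), these terms add up to $\sum_l\Psi^l(Z)/l$.

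In a general term, the orbits of blocks divide $V$ into $\sigma$-stable sets, each carrying a structure of the previous kind. By lemma 5.4(a), the sum over the lines between these sets gives the twisted product of their contributions. The exponential formula for the commutative product $\circ$ completes the proof. ∎

### 5.4 Unlabelled graphs: the generating function

**Proposition 5.6.** *There is a unique $J\in zH_{\le r}[[s,z]]$ such that*
$$\pi_r\operatorname{Exp}_\circ(v+J)=1.\tag{5.5}$$
*The coefficient of $s^{2m}z^n$ in $-\varepsilon(J)$ is the number of isomorphism classes of $k$-edge-connected graphs with $n$ vertices, $m$ edges and valences in $D$.*

*Proof.* Since $\Psi^1$ is the identity, (5.5) expresses each order of $J$ in $z$ through the lower orders. This gives existence and uniqueness.

Apply lemma 5.5 to
$$\omega(\gamma)=\mathbf 1(|V|=1)-\mathbf 1(V\text{ is a leaf of }\gamma).$$
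The first summand contributes $v$ to $Z$. The second contributes an element $\tilde J$ of $zH_{\le r}[[s,z]]$.

An automorphism $\sigma$ permutes the leaves of $\gamma$, which are disjoint by lemma 3.3. We expand $\sum_P\prod_B\omega(\gamma_B)$ as in (3.8). The terms now correspond to the sets $F$ of orbits of leaves, and their value is $(-1)^{|F|}$. The sum vanishes unless $\gamma$ has no small set, and in that case $\pi_rU(\gamma,\sigma)=0$. Thus $\tilde J$ solves (5.5), and $J=\tilde J$.

The counit keeps the diagrams without external legs, for which $V$ is a leaf exactly when $\gamma$ is $k$-edge-connected. If $m(\gamma)$ is the number of edges, we obtain
$$-\varepsilon(J)=\sum_{n\ge1}\frac{z^n}{n!}\sum_{\gamma\ k\text{-edge-connected}}|\mathrm{Aut}\,\gamma|\;s^{2m(\gamma)}.$$
Each isomorphism class has $n!/|\mathrm{Aut}\,\gamma|$ labellings, so it is counted once. ∎

For instance, $\eta=0$ and $D=\{d\}$ give the number of topologically distinct $r$PI vacuum diagrams without tadpoles in the $\varphi^d$ theory. With $\eta=1$ and unrestricted valences, we obtain all unlabelled $k$-edge-connected simple graphs.

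## 6 Conclusion

The connected chronological product is the first member of a sequence of coregular actions $T_r$. All of them come from the condition $\pi_r(T\bullet\Lambda_r)=0$, and each selects exactly the diagrams with the corresponding edge-connectivity. The same condition counts these diagrams, with or without labels.

Three questions remain open.

(i) Our identities are algebraic and assume a regularized propagator. For $r\ge2$, the map $R_{-1,r}$ contains loops, so the finiteness of $T'_r$ does not by itself imply that of $T'$.

(ii) Proposition 3.6 concerns the Legendre transform at Gaussian moments. It does not describe the diagrams with dressed vertices of valence at most $r$, where the difficulties of [9, 11] arise.

(iii) Lemma 3.3 uses an inequality that fails for directed cuts and for vertex separators. Counting $k$-arc-connected digraphs or $k$-connected graphs in this way would require a further idea.

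## References

[1] Ch. Brouder, Quantum field theory meets Hopf algebra, Math. Nachr. 282 (2009) 1664; arXiv:hep-th/0611153.

[2] Â. Mestre and R. Oeckl, Combinatorics of $n$-point functions via Hopf algebra in quantum field theory, J. Math. Phys. 47 (2006) 052301.

[3] F. Brennecke and M. Dütsch, Removal of violations of the Master Ward Identity in perturbative QFT, arXiv:0705.3160.

[4] Ch. Brouder and F. Patras, One-particle irreducibility with initial correlations, arXiv:0803.3747.

[5] D. M. Jackson, A. Kempf and A. H. Morales, A robust generalization of the Legendre transform for QFT, arXiv:1612.00462.

[6] A. Schwarz, Induction instead of Feynman diagrams, L-functionals instead of Hilbert space, arXiv:2611.09032.

[7] C. De Dominicis and P. C. Martin, Stationary entropy principle and renormalization in normal and superfluid systems I, II, J. Math. Phys. 5 (1964) 14 and 31.

[8] A. N. Vasiliev, *Functional Methods in Quantum Field Theory and Statistical Physics* (Gordon and Breach, 1998).

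[9] M. E. Carrington and Y. Guo, Techniques for $n$-particle irreducible effective theories, arXiv:1010.2978.

[10] A. N. Vasil'ev, A. K. Kazanskii and Yu. M. Pis'mak, Equations for higher Legendre transforms in terms of 1-irreducible vertices, Theor. Math. Phys. 19 (1974) 443.

[11] Yu. M. Pis'mak, Combinatorial analysis of the overlapping problem for vertices with more than four legs I, II, Teor. Mat. Fiz. 24 (1975) 34 and 177.

[12] A. Cooper, J. Feldman and L. Rosen, Higher Legendre transforms and their relationship to Bethe–Salpeter kernels and $r$-field projectors, J. Math. Phys. 23 (1982) 846.

[13] F. Harary and E. M. Palmer, *Graphical Enumeration* (Academic Press, 1973).

[14] P. Hanlon and R. W. Robinson, Counting bridgeless graphs, J. Combin. Theory B 33 (1982) 276.

[15] S. K. Pootheri, *Counting classes of labeled 2-connected graphs* (M.S. thesis) and *Characterizing and counting classes of unlabeled 2-connected graphs* (Ph.D. thesis), University of Georgia, 2000; see also OEIS A054853.

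[16] N. M. Bogolyubov, A. N. Vasil'ev and Yu. M. Pis'mak, Enumeration of 3-connected labeled graphs, Zap. Nauchn. Sem. LOMI 120 (1982) 21.

[17] H. Nagamochi and T. Ibaraki, *Algorithmic Aspects of Graph Connectivity* (Cambridge University Press, 2008).

[18] R. W. Robinson, Counting labeled acyclic digraphs, in *New Directions in the Theory of Graphs* (Academic Press, 1973).

[19] R. C. Read, The enumeration of locally restricted graphs (I), J. London Math. Soc. 34 (1959) 417.

[20] E. Getzler and M. M. Kapranov, Modular operads, Compositio Math. 110 (1998) 65.
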